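\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\widehat{\varepsilon}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Local and Shape-Sensitive Bounds on the Combinatorial Complexity of Approximating Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a convex body of unit diameter in $\RE^d$, with $d$ fixed. Arya, da Fonseca, and Mount approximated $K$ to within Hausdorff distance $\eps$ by a polytope with $O(1/\heps^{\,(d-1)/2})$ faces in total, where $\heps=\eps/\log(1/\eps)$. The logarithm was later removed. We strengthen these results. We construct a simplicial approximating polytope in which every vertex belongs to only $O(1)$ faces. Its total complexity is at most a constant times the smaller of $1/\eps^{(d-1)/2}$ and $N(K,\heps)$, where $N(K,\delta)$ counts disjoint Macbeath regions at depth $\delta$. Given the support function of $K$, the polytope can be computed in time nearly linear in this bound.

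Since $O(N(K,\eps))$ vertices always suffice, one might expect that the logarithm can be removed from the shape-sensitive bound too. We prove that this is false in every dimension $d\ge5$. In dimensions $5,10,17,\ldots$ we exhibit a body all of whose $\eps$-approximations have $\Omega(N(K,\heps))$ faces. The worst ratio between the minimum complexity and $N(K,\eps)$ is $(\log(1/\eps))^{d/2-O(\sqrt d)}$.
\end{abstract}

\noindent\textbf{Keywords:} Polytope approximation, combinatorial complexity, bounded degree, Macbeath regions, lower bounds

\section{Introduction}\label{s:intro}

How many faces does a polytope need in order to be close to a given convex body $K\subset\RE^d$? We call $P$ an \emph{$\eps$-approximating polytope} if its Hausdorff distance from $K$ is at most $\eps$. Its \emph{combinatorial complexity} is the number of its faces of all dimensions. The dimension $d\ge2$ is fixed, and all hidden constants depend on $d$ alone.

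For a body of unit diameter, $O(1/\eps^{(d-1)/2})$ facets suffice by a theorem of Dudley~\cite{Dud}, and as many vertices suffice by a theorem of Bronshteyn and Ivanov~\cite{BrI}. Both bounds are tight for a ball. B\"or\"oczky~\cite{Bor} obtained the same order for all faces when $K$ is smooth and $\eps$ is small in terms of $K$. For arbitrary bodies, Arya, da Fonseca, and Mount~\cite{AFM} bounded the combinatorial complexity by $O(1/\heps^{\,(d-1)/2})$, where
\[
 \heps=\eps/\log(1/\eps).
\]
They placed Macbeath regions in $O(\log(1/\eps))$ layers according to volume. Arya, Arya, da Fonseca, and Mount~\cite{AAFM} then reached the worst-case optimal bound $O(1/\eps^{(d-1)/2})$ by varying the thickness of the layers.

The worst case is only part of the problem. The authors of~\cite{AFM} also raised the questions of an efficient construction, of bounds that depend on the shape of $K$, and of whether there is a fundamental reason for the logarithm. We address these three questions.

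Following~\cite{AFM}, we say that $K$ is in \emph{canonical form} if it lies between the balls of radii $1/(2d)$ and $1/2$ about the origin. An affine map puts any body of unit diameter in this form, at the cost of a factor $d$ in the error \cite[Lemma~2.1]{AFM}. For a point $x$ in a convex body $B$, the \emph{Macbeath region} with scaling factor $\lambda$ is $x+\lambda((B-x)\cap(x-B))$. Let $N(K,\delta)$ be the largest number of points of $\partial K$ whose Macbeath regions in $(1+\delta)K$, with factor $1/5$, are pairwise disjoint. This number has order $1/\delta^{(d-1)/2}$ for a ball, but it is only polylogarithmic for a cube.

\begin{theorem}\label{thm:main}
Let $K\subset\RE^d$ be in canonical form, let $\eps>0$ be sufficiently small in terms of $d$, and put
\[
 n=\min\big\{1/\eps^{(d-1)/2},\;N(K,\heps)\big\}.
\]
There is a simplicial polytope $P$ with $K\subseteq P\subseteq(1+\eps)K$ such that:
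\begin{enumerate}[label=(\roman*),nosep]
\item every vertex of $P$ belongs to $O(1)$ faces;
\item the combinatorial complexity of $P$ is $O(n)$;
\item $P$ and its face lattice can be computed with $n\log^{O(1)}(1/\eps)$ real-RAM operations and evaluations of the support function of $K$.
\end{enumerate}
\end{theorem}

This contains the main theorems of~\cite{AFM,AAFM}, which give neither a degree bound nor a running time. Without (i) and (iii), the bound $O(N(K,\heps))$ is implicit in the proof in~\cite{AFM}.

It is known that $O(N(K,\eps))$ vertices suffice for an $\eps$-approximation (see \cite[Section~3.3]{AM}). The natural common strengthening of the two bounds in (ii) would therefore be a total complexity of $O(N(K,\eps))$. For $d\le3$ this follows from Euler's formula. Our second result disproves it for $d\ge5$, for polytopes of any combinatorial type.

\begin{theorem}\label{thm:lower}
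Let $k\ge1$ and $d\ge(k+1)^2+1$. There is a body $K\subset\RE^d$ in canonical form such that, for all small $\eps$, every $\eps$-approximating polytope has
\[
 \Omega\big(N(K,\eps)\,\log^{k(k+1)/2}(1/\eps)\big)
\]
faces of dimension $k+2$. If $d=(k+1)^2+1$, it has $\Omega(N(K,\heps))$ such faces, and Theorem~\ref{thm:main}(ii) becomes false when $\heps$ is replaced by any $\delta(\eps)$ with $\delta(\eps)/\heps\to\infty$.
\end{theorem}

So the logarithm of~\cite{AFM} does have a fundamental reason. It disappears from the worst-case bound, but $\eps/\log(1/\eps)$ is exactly the right scale for the shape-sensitive bound. Taking $k=\lfloor\sqrt{d-1}\rfloor-1$ also shows that the first exponent in the next statement is optimal up to $O(\sqrt d)$.

\begin{corollary}\label{cor}
The polytope of Theorem~\ref{thm:main} has complexity $O(N(K,\eps)\log^{(d-1)/2}(1/\eps))$. This is within a factor $O(\log^{3(d-1)/2}(1/\eps))$ of the minimum over all simplicial $\eps$-approximating polytopes of the same body.
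\end{corollary}

The comparison with simplicial polytopes rests on an estimate due in essence to Vernicos and Walsh~\cite{VW}, who related the number of flags of an approximation to volume in the Hilbert geometry.

To prove Theorem~\ref{thm:main} we replace the discrete layers by one smooth convex surface, a level set of an integral over the polar body. The placement by volume is taken from~\cite{AFM}. The inverse-square thickness of the layers and the use of polar caps are taken from~\cite{AAFM}. The integral is a variant of the Laplace transform behind the entropic barrier of Bubeck and Eldan~\cite{BE}. Once the surface is available, we take a net in its curvature metric, as one does for smooth bodies~\cite{Bor,Cla}.

For Theorem~\ref{thm:lower} we use a body whose boundary is ruled by flat pieces. Along each piece the approximation error is a bounded convex function, and its second differences must be shared among $\Theta(\log(1/\eps))$ scales. A rigidity inequality then forces the faces at a typical scale to be as small as those of an $\heps$-approximation.

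Section~\ref{s:prelim} collects facts about $N(K,\delta)$. Section~\ref{s:smooth} constructs the surface, and Section~\ref{s:approx} proves Theorem~\ref{thm:main}. The lower bound is in Section~\ref{s:lower}, and open problems are in Section~\ref{s:conclusion}.

\section{Geometric Preliminaries}\label{s:prelim}

From now on $K$ is in canonical form, $\eps$ is small, and $L=\log(1/\eps)$. We write $a\lesssim b$ for $a=O(b)$ and $a\asymp b$ for $a=\Theta(b)$. The Euclidean norm is $|\cdot|$. The polar body $K^*$ lies between the balls of radii $2$ and $2d$, and $\gamma(x)=\max_{y\in K^*}\ang{x,y}$ is the gauge of $K$.

On the interior of $(1+\delta)K$ define the metric
\[
 \dist_\delta(x,x')=\max_{y\in K^*}\left|\log\frac{1+\delta-\ang{x,y}}{1+\delta-\ang{x',y}}\right|.
\]
For points of $K$ it increases as $\delta$ decreases. The Macbeath region of $x$ with factor $\lambda$ consists of the $x'$ such that $|\ang{x'-x,y}|\le\lambda(1+\delta-\ang{x,y})$ for all $y\in K^*$. For fixed $\lambda<1$ it therefore lies between two metric balls of constant radius.

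On a ball of radius $O(1)$ the metric is comparable to a norm, so such a ball contains $O(\eta^{-d})$ points at mutual distance at least $\eta$, for $\eta\le1$. Consequently, for each fixed $\eta>0$, the largest $\eta$-separated subset of $\partial K$ has size $\asymp N(K,\delta)$. We use the following known bound; see \cite[Lemma~3.2]{AFM} and \cite[Theorem~3.1]{AbM}.

\begin{lemma}\label{lem:worst}
For $K$ in canonical form and $0<\delta\le1$, we have $N(K,\delta)\lesssim\delta^{-(d-1)/2}$.
\end{lemma}

Applying this inside each Macbeath region controls the dependence on $\delta$.

\begin{lemma}\label{lem:refine}
For $\lambda\ge1$, we have $N(K,\eps/\lambda)\lesssim\lambda^{(d-1)/2}N(K,\eps)$.
\end{lemma}

\begin{proof}
Cover $\partial K$ by $O(N(K,\eps))$ Macbeath regions of $(1+\eps)K$, with factor $1/4$ and centers on $\partial K$. Let $K'$ be the intersection of $K$ with the region centered at $x_0$. For $y\in K^*$ put $h(x)=(1-\ang{x,y})/\eps$. If $h(x_0)\ge1$, then $h$ varies by a bounded factor on $K'$. Otherwise $0\le h\le2$ on $K'$.

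Put $K'$ in canonical form. In the second case $h=c(1-\ang{\cdot,y'})$, with $c\le2$ and $y'$ in the polar of $K'$. Hence, on $K'$, the metric $\dist_{\eps/\lambda}$ of $K$ exceeds the metric $\dist_{1/(2\lambda)}$ of $K'$ by at most a constant. Since $\partial K\cap K'\subseteq\partial K'$, Lemma~\ref{lem:worst} applied to $K'$ finishes the proof.
\end{proof}

The next lemma is a boundary version of an estimate in~\cite{VW}.

\begin{lemma}\label{lem:simplices}
If a simplicial $\eps$-approximating polytope has $S$ facets, then $N(K,\eps)\lesssim SL^{d-1}$.
\end{lemma}

\begin{proof}
Replace each vertex by its nearest point in $K$. Every $x\in\partial K$ is then within $O(\eps)$ of a convex combination $\sum_{i=1}^d\lambda_ia_i$ of the points coming from one facet. For all $y\in K^*$,
\[
 1+\eps-\ang{x,y}\asymp\sum_i(\lambda_i+\eps)(1+\eps-\ang{a_i,y}).
\]
So the facet and the numbers $\lambda_i+\eps$, rounded to powers of two, determine $x$ up to distance $O(1)$. Some $\lambda_i$ is at least $1/d$, so there are $O(L^{d-1})$ roundings.
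\end{proof}

These two lemmas show that Corollary~\ref{cor} follows from Theorem~\ref{thm:main}.

\section{Smooth Stratification}\label{s:smooth}

We index the layers by a real number $\phi$. In units of $\eps$, layer $\phi$ has position $T(\phi)$ and thickness $\tau(\phi)$, where
\[
 T(\phi)=\frac12+\frac1{8d}\left(\frac12\arctan\frac\phi2+\frac\phi L\right),
 \qquad
 \tau(\phi)=T'(\phi)=\frac1{8d}\left(\frac1{4+\phi^2}+\frac1L\right).
\]
The map $T$ is an increasing bijection of $\RE$, and it sends $[-dL,dL]$ into $[1/4,3/4]$. Also,
\begin{equation}\label{eq:tau}
 |\tau'|\le\tau/2,\qquad \tau(\phi+\Delta)\le2(1+\Delta^2)\,\tau(\phi)\quad\text{for all }\phi,\Delta\in\RE.
\end{equation}
The first inequality says that thickness is a $\frac12$-Lipschitz function of position. Define $\psi$ by $\psi(T(\phi))=e^\phi$. Then $\psi'=\psi/\tau$ and $\psi''=\psi\tau^{-2}(1-\tau'/\tau)\asymp\psi/\tau^2$. Hence
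\[
 \Psi(x)=\eps^{-(d+1)/2}\int_{K^*}\psi\left(\frac{\ang{x,y}-1}{\eps}\right)dy
\]
is smooth and convex. Our surface is the boundary of $D=\{x:\Psi(x)\le1\}$.

For $1/2\le\gamma(x)\le2$, define the layer $\phi(x)$ by $\gamma(x)=1+\eps T(\phi(x))$, and put $\omega(x)=\eps\,\tau(\phi(x))$. Thus $\heps\lesssim\omega(x)\le\eps$. To $x$ we attach a cap of $K^*$ and a norm:
\[
 C(x)=\{y\in K^*:\ang{x,y}\ge\gamma(x)-\omega(x)\},\qquad
 \|v\|_x=\frac1{\omega(x)}\max_{y\in C(x)}|\ang{v,y}|.
\]
The goal of this section is the following packing bound.

\begin{lemma}\label{lem:count}
Fix $\eta>0$. If $X\subset\partial D$ and $\|x-x'\|_x\ge\eta$ for all distinct $x,x'\in X$, then $|X|=O(n)$.
\end{lemma}

We first need local estimates. Fix $x$ and omit it from the notation. Let $y_0\in K^*$ satisfy $\ang{x,y_0}=\gamma$, and put $s(y)=(\gamma-\ang{x,y})/\omega$. For $\lambda\ge1$, convexity shows that $\{y\in K^*:s(y)\le\lambda\}$ lies in $y_0+\lambda(C-y_0)$. Therefore
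\begin{equation}\label{eq:expand}
 \vol\{y\in K^*:s(y)\le\lambda\}\le\lambda^d\vol(C),\qquad
 |\ang{v,y}|\le2(1+s(y))\,\omega\,\|v\|_x\quad(y\in K^*).
\end{equation}

\begin{lemma}\label{lem:stable}
If $\|x'-x\|_x\le1/100$, then $\omega(x')\asymp\omega(x)$ and $\|\cdot\|_{x'}\asymp\|\cdot\|_x$.
\end{lemma}

\begin{proof}
Use primes for quantities at $x'$. By~\eqref{eq:expand}, $|\ang{x'-x,y}|\le(1+s)\omega/50$ on $K^*$. Hence $|\gamma'-\gamma|\le\omega/50$, and so $|\omega'-\omega|\le\omega/100$. It also follows that $|s'\omega'-s\omega|\le(2+s)\omega/50$. Thus $s'\le2$ on $C$ and $s\le2$ on $C'$. Now apply~\eqref{eq:expand} at both points.
\end{proof}

\begin{lemma}\label{lem:deriv}
For $1/2\le\gamma(x)\le2$ and $v\in\RE^d$:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Psi(x)\asymp\eps^{-(d+1)/2}e^{\phi}\vol(C)$;
\item $|\ang{\nabla\Psi(x),v}|\lesssim\Psi(x)\|v\|_x$, and $\ang{\nabla\Psi(x),x}\asymp\Psi(x)/\omega\asymp\Psi(x)\|x\|_x$;
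\item $\nabla^2\Psi(x)[v,v]\asymp\Psi(x)\|v\|_x^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $y\in K^*$ the argument of $\psi$ is $T(\phi)-s\tau$. Write it as $T(\phi-\Delta)$ with $\Delta\ge0$. By~\eqref{eq:tau}, $s\le2\Delta(1+\Delta^2)$. For $i=0,1,2$, the value of $\psi^{(i)}$ at this argument is therefore
\[
 O\big(e^{\phi-\Delta}\tau^{-i}(1+\Delta^2)^i\big)=O\big(e^\phi\tau^{-i}(1+s)^{-d-3}\big).
\]
Summing over dyadic ranges of $s$ and using~\eqref{eq:expand} gives
\begin{equation}\label{eq:moment}
 \int_{K^*}(1+s)^2\,\psi^{(i)}\,dy\lesssim e^\phi\tau^{-i}\vol(C).
\end{equation}
If $s\le1$, the thickness stays above $\tau/2$ between the two positions, so $\Delta\le2$. Hence $\psi^{(i)}\gtrsim e^\phi\tau^{-i}$ on $C$. Together with~\eqref{eq:expand}, this proves (a) and the upper bounds in (b) and (c).

For the lower bound in (b), write $\ang{x,y}=\gamma-s\omega$. By~\eqref{eq:moment}, the second term contributes only an $O(\eps)$ fraction of the first. For (c), shrink $C$ by the factor $1/4$ toward a point where $|\ang{v,y}|$ is largest. On the resulting set, $|\ang{v,y}|\ge\omega\|v\|_x/2$.
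\end{proof}

The cap $C$ contains a copy of $K^*$ scaled by $\Omega(\omega)$, so $\heps^{\,d}\lesssim\vol(C)\lesssim1$. By (a), $\Psi<1/2$ where $\gamma=1+\eps/4$, and $\Psi>2$ where $\gamma=1+3\eps/4$. Convexity gives
\begin{equation}\label{eq:sandwich}
 (1+\eps/4)K\subseteq\{\Psi\le1/2\}\subseteq\{\Psi\le2\}\subseteq(1+3\eps/4)K.
\end{equation}
Two more consequences of Lemmas~\ref{lem:stable} and~\ref{lem:deriv} will be used repeatedly. First, for $x\in\partial D$ we have $|\nabla\Psi(x)|\asymp1/\omega$ and
\begin{equation}\label{eq:taylor}
 \Psi(x+v)-1-\ang{\nabla\Psi(x),v}\asymp\|v\|_x^2\qquad\text{if }\|v\|_x\le1/100.
\end{equation}
Second, if $|\Psi(x)-1|\le\eta$ with $\eta$ small, then the ray from the origin through $x$ meets $\partial D$ at $\|\cdot\|_x$-distance $O(\eta)$ from $x$. We call this the \emph{radial correction} of $x$.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
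We begin with the bound $O(N(K,\heps))$. Write $\bar x=x/\gamma(x)\in\partial K$. Suppose that $x,x'\in\partial D$ and $\dist_{\heps}(\bar x,\bar x')\le\eta'$, with $\eta'$ small. For $y\in C(x)$ we have $1+\heps-\ang{\bar x,y}\lesssim\omega(x)$. Hence $\|\gamma(x)\bar x'-x\|_x\lesssim\eta'$, and so $\Psi(\gamma(x)\bar x')=1+O(\eta')$. The radial correction of this point is $x'$, which gives $\|x'-x\|_x\lesssim\eta'$. Thus the points $\bar x$, for $x\in X$, are $\Omega(1)$-separated in $\dist_{\heps}$, as required.

For the other bound we charge each point to area or to curvature. For $x\in\partial D$, let $B_x$ be the unit ball of $\|\cdot\|_x$. Let $a(x)$ be the area of its central section parallel to the tangent hyperplane of $D$ at $x$. By Lemma~\ref{lem:deriv}(b), $B_x$ has width $\asymp\omega$ in the normal direction, so $a(x)\asymp\vol(B_x)/\omega$.

The ball $B_x$ is $\omega$ times the polar of $H=\conv(C\cup-C)$. We claim that $\vol(H)\asymp\vol(C)/\omega$. The cap has a section parallel to its base of area $\gtrsim\vol(C)/\omega$, and the cone joining it to the origin gives the lower bound. For the upper bound, let $S=(C-C)\cap x^\perp$. Since $C$ contains the segment from $(1-\omega/\gamma)y_0$ to $y_0$, we have $H\subseteq S+[-y_0,y_0]$ and $\omega\area(S)\lesssim\vol(C-C)\lesssim\vol(C)$. This proves the claim.

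By John's theorem, the volumes of a symmetric body and its polar have product $\asymp1$. Using Lemma~\ref{lem:deriv}(a), we obtain
\[
 a(x)\asymp\omega^d/\vol(C)\asymp\eps^{(d-1)/2}\,\tau^de^\phi.
\]
By Lemma~\ref{lem:deriv}(c), the Gauss curvature of $\partial D$ is $\kappa(x)\asymp\omega^{d-1}/a(x)^2$. Since $1/(4+\phi^2)\lesssim\tau\le1$,
\begin{equation}\label{eq:balance}
 a(x)(1+\kappa(x))\asymp\eps^{(d-1)/2}\big(\tau^de^\phi+\tau^{-1}e^{-\phi}\big)\gtrsim\eps^{(d-1)/2}.
\end{equation}

For a small constant $\eta'$, the patches $\partial D\cap(x+\eta'B_x)$, $x\in X$, are disjoint by Lemma~\ref{lem:stable}. On each patch, $a$ is comparable to $a(x)$. By~\eqref{eq:taylor} and radial correction, the radial projection of the patch to the tangent hyperplane covers the section of $x+\frac12\eta'B_x$. This projection is $O(1)$-Lipschitz, so the patch has area $\gtrsim a(x)$. By~\eqref{eq:balance}, the integral of $1+\kappa$ over each patch is $\gtrsim\eps^{(d-1)/2}$. The integral over $\partial D$ is $O(1)$, and so $|X|\lesssim\eps^{-(d-1)/2}$.
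\end{proof}

\section{Polytope Approximation}\label{s:approx}

The polytope is the convex hull of a net on $\partial D$. For the sake of the algorithm, we allow the net to be inexact.

\begin{lemma}\label{lem:net}
Fix $\Lambda\ge1$, and let $r>0$ be a constant that is small in terms of $d$ and $\Lambda$. Suppose that $X\subset\RE^d$ satisfies:
\begin{enumerate}[nosep]
\item $|\Psi(x)-1|\le r^2$ for all $x\in X$;
\item $\|x-x'\|_x\ge r/\Lambda$ for all distinct $x,x'\in X$;
\item for each $z\in\partial D$ there is $x\in X$ with $\|x-z\|_z\le\Lambda r$.
\end{enumerate}
Then $|X|=O(n)$, and $P=\conv(X)$ satisfies $K\subseteq P\subseteq(1+\eps)K$. The vertices that share a facet with a vertex $x$ lie at $\|\cdot\|_x$-distance $O(r)$ from it, and there are $O(1)$ of them.
\end{lemma}

\begin{proof}
Radial correction moves each point by $O(r^2)$, so Lemma~\ref{lem:count} bounds $|X|$. The inclusion $P\subseteq(1+\eps)K$ follows from~\eqref{eq:sandwich}.

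Let $\nu$ be a unit vector, and let $z\in\partial D$ have outer normal $\nu$. Let $x$ be any point of $X$ that maximizes $\ang{\nu,\cdot}$. Comparing it with the point given by Property~3, and using~\eqref{eq:taylor}, we get
\[
 \ang{\nabla\Psi(z),x-z}\ge-O(r^2).
\]
Since $|\nabla\Psi(z)|\gtrsim1/\eps$, the support function of $P$ is at least that of $D$ minus $O(r^2\eps)$. By~\eqref{eq:sandwich}, this gives $K\subseteq P$.

The same inequality shows that $\Psi(x)-1-\ang{\nabla\Psi(z),x-z}=O(r^2)$. The left side is a convex function of $x$ with its minimum at $z$, so~\eqref{eq:taylor} forces $\|x-z\|_z=O(r)$. This applies to all vertices of the face with normal $\nu$. Lemma~\ref{lem:stable}, Property~2, and a packing argument in the norm $\|\cdot\|_x$ complete the proof.
\end{proof}

Take a maximal subset of $\partial D$ in which $\|x-x'\|_x\ge r$ for all distinct $x,x'$, and perturb it slightly into general position. By Lemma~\ref{lem:stable}, it satisfies the hypotheses with $\Lambda=O(1)$. Its hull is simplicial, and parts (i) and (ii) of Theorem~\ref{thm:main} follow. The next lemma gives part (iii).

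\begin{lemma}\label{lem:alg}
A set $X$ as in Lemma~\ref{lem:net} with a simplicial hull, and the faces of this hull, can be computed in time $nL^{O(1)}$.
\end{lemma}

\begin{proof}
\emph{Primitives.} The support function of $K$ decides membership in $K^*$. Consider a convex body given by a membership oracle, together with inner and outer balls whose radii have ratio $\eps^{O(1)}$. In time $L^{O(1)}$, the ellipsoid method optimizes a linear function over it to accuracy $\eps^{O(1)}$, and finds an ellipsoid approximating it to a constant factor \cite[Sections~4.3 and~4.6]{GLS}.

In this time we can therefore compute $\gamma$, $\omega$, and (by binary search) $\dist_\delta$ for $\delta\gtrsim\eps$, to any accuracy polynomial in $\eps$. An inner ball of $C(x)$ is obtained by shrinking one of $K^*$ toward an approximate $y_0$. So we can also compute an ellipsoid approximating $C(x)$, and hence $\|\cdot\|_x$ up to a constant factor.

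We can compute $\Psi(x)$ with relative error $r^2/10$ as follows. By~\eqref{eq:moment}, we may restrict the integral to $\{s\le\lambda\}$ for a large constant $\lambda$. This set lies in a constant dilate of the ellipsoid. The restricted integrand is at most $e^\phi$ and has convex superlevel sets. A Riemann sum on a grid of constant size, aligned with the ellipsoid, is thus accurate enough.

\emph{Growing the net.} Find a first point by bisection along a ray. Whenever a point $x$ is accepted, examine a grid that is $cr^2$-dense in $x+c^{-1}rB_x$, where $c$ is a small constant chosen before $r$. Accept a grid point if its computed value of $\Psi$ is within $r^2/2$ of $1$, and its computed distance from every accepted point is at least $r$. On acceptance, shift it slightly off all flats spanned by at most $d$ of the $O(1)$ accepted points within distance $O(r)$.

Properties~1 and~2 hold throughout, so $O(n)$ points are examined. At the end, suppose that $z\in\partial D$ is within $2\Lambda r$ of $X$. Some examined point within $r$ of $z$ passed the test on $\Psi$. It was either accepted or found to be close to an accepted point. So $z$ is within $\Lambda r$ of $X$, for a constant $\Lambda$ independent of $c$ and $r$. Since $\partial D$ is connected, Property~3 follows.

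\emph{Finding nearby points.} By~\eqref{eq:expand}, points at distance $O(r)$ in the local norm have radial projections to $\partial K$ at $\dist_\eps$-distance at most $1$. The projections of accepted points are $\Omega(1)$-separated in $\dist_{\heps}$, and hence $\Omega(1/L)$-separated in $\dist_\eps$. It is therefore enough to report the $L^{O(1)}$ projections in a $\dist_\eps$-ball of radius $1$.

We store them in a forest with levels $i=0,\ldots,I=\lceil\log_2(1/\eps)\rceil$. Level $i$ uses the metric $d_i=\dist_{2^{I-i}\eps}$, so that $d_i\le d_{i+1}\le d_i+\log2$. Its nodes are points that are $\Omega(1/L)$-separated in $d_i$. Each node of level $i+1$ has a parent within $d_i$-distance $1/L$, and each stored point is attached to a node of level $I$ within $1/L$. Thus each point or node is within $d_i$-distance $2$ of its ancestor at level $i$.

A query descends the forest, keeping the nodes within distance $4$ of the query point. By packing, it inspects $L^{O(1)}$ nodes at each level. To insert a point, run its query and add it to each level that has no node within about $1/(2L)$ of it.

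Finally, all neighbors of a vertex $x$ are among the $O(1)$ points within distance $O(r)$ of it. These points generate the tangent cone of $P$ at $x$, and so determine the faces at $x$ in constant time. The shifts ensure that every facet is a simplex.
\end{proof}

\section{The Lower Bound}\label{s:lower}

Fix $k\ge1$ and $d\ge(k+1)^2+1$. Put $j=d-1-(k+1)^2$ and $m=k+k^2+j$. Write $w\in\RE^m$ as $(v,Z)$, with $v\in\RE^k$ and $Z\in\RE^{k\times k}\oplus\RE^j$. We call the last $j$ coordinates \emph{idle}. For $u\in\RE^k$, the matrix $u\otimes v$ is regarded as an element of the first summand. The quadratic forms
\[
 X(w,y)=t|Z|^2+2\ang{Z,u\otimes v}+s|v|^2-2y\ang{b,w}+2zy^2
\]
on $\RE^m\times\RE$, with parameters $(t,u,s,b,z)$, make up a space of dimension $d+1$. The positive semidefinite ones form a homogeneous cone of the kind studied by Vinberg~\cite{Vin}. Let $K$ be its section of trace one, put in canonical form, and let $X_0$ be the form at the origin. For $d=5$, this is the body of positive semidefinite $3\times3$ matrices of trace one.

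Theorem~\ref{thm:lower} is immediate from the next two lemmas. For its last sentence, note that $m=k(k+1)$ when $j=0$.

\begin{lemma}\label{lem:N}
For $0<\delta\le1/2$, we have $N(K,\delta)\lesssim\delta^{-m/2}\log(1/\delta)$.
\end{lemma}

\begin{lemma}\label{lem:faces}
Every $\eps$-approximating polytope of $K$ has $\Omega\big(\eps^{-m/2}L^{1+k(k+1)/2}\big)$ faces of dimension $k+2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
For $X\in K$ let $\widehat X=X+\delta X_0$. Its eigenvalues lie between $\Omega(\delta)$ and $O(1)$. Also, $\dist_\delta(X,X')\le\rho$ exactly when $e^{-\rho}\widehat X\preceq\widehat X'\preceq e^\rho\widehat X$. Completing squares, and reusing the letters $t$ and $u$, write
\[
 \widehat X=t\,|Z+u\otimes v+yY|^2+\sigma\,|v+y\xi|^2+\zeta y^2.
\]
We use Lebesgue measure in $(\log t,\log\sigma,\log\zeta,u,\xi,Y)$. For a small constant $c$, the form changes by a factor $1+O(c)$ if the three logarithms change by at most $c$ and
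\[
 |\Delta u|\le c\sqrt{\sigma/t},\qquad|\Delta\xi|\le c\sqrt{\zeta/\sigma},\qquad|\Delta Y-\Delta u\otimes\xi|\le c\sqrt{\zeta/t}.
\]
So separated points have disjoint neighborhoods, each of measure $\asymp(\zeta/t)^{m/2}$.

On these neighborhoods the eigenvalue bounds give $\delta\lesssim t,\sigma,\zeta\lesssim1$ and $|u|^2+|Y|^2\lesssim1/t$. Evaluating the form at $(v,Z,y)=(-\xi,u\otimes\xi-Y,1)$ also gives $|\xi|^2+|Y-u\otimes\xi|^2\lesssim\zeta/\delta$. Hence the number of points with $t,\sigma,\zeta$ in given dyadic ranges is at most a constant times
\[
 \frac{t^{-k/2}(\zeta/\delta)^{k/2}\min\{1/t,\zeta/\delta\}^{(m-k)/2}}{(\zeta/t)^{m/2}}
 =\delta^{-m/2}\min\{\delta/\zeta,\,t\}^{(m-k)/2}.
\]
The sum over dyadic $t$ and $\zeta$ is $O(\delta^{-m/2})$, and there are $O(\log(1/\delta))$ ranges for $\sigma$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:faces}. We work in the chart $t=1$. For $a=(u,s)$ with $\sigma=\sigma(a)=s-|u|^2>0$, put
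\[
 Q_a(w)=w^\top A\,w=\sigma|v|^2+|Z+u\otimes v|^2.
\]
The matrix $A=A(a)$ is affine in $a$, and $\det A=\sigma^k$. Over this region the cone is the epigraph $z\ge f(a,b)$ of
\[
 f(a,b)=\max_p\big(\ang{p,b}-\tfrac12Q_a(p)\big).
\]
We will integrate over the convex set
\[
 \Omega=\{a:|u|_\infty\le1,\ s\le k+1,\ \sigma\ge\sqrt\eps\}
\]
with the measure $d\mu=da/\sigma=du\,d\sigma/\sigma$. Note that $\mu(\Omega)\asymp L$. Below, $a$ always lies in a fixed bounded set and has $\sigma\ge\sqrt\eps/2$. The least eigenvalue of $A$ is then $\asymp\sigma$.

\paragraph{The error function.}
After a dilation, the approximating polytope satisfies $K\subseteq P\subseteq(1+O(\eps))K$. Let $P'$ be the section $t=1$ of the cone over $P$. Its faces correspond injectively to faces of $P$ of the same dimension.

Every $X\in P'$ satisfies $X\succeq-O(\eps)\tr(X)I$, and $0<\tr(X)\le O(1)+2z$. Evaluating at $(p,1)$ gives $(1+\beta)z\ge\ang{p,b}-\frac12Q_a(p)-O(\eps)$ for $|p|\le3$, with a fixed $\beta=O(\eps)$. Replacing $p$ by $(1+\beta)p$, we see that $P'$ is the epigraph of a polyhedral convex function $g$ with
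\[
 \ang{p,b}-\tfrac12Q_a(p)-O(\eps)\le g(a,b)\le f(a,b)\qquad(|p|\le2).
\]
To make the error compactly supported, define
\[
 g_1(a,b)=\max\Big\{g(a,b),\ \sup_{|p|\ge2}\big(\ang{p,b}-\tfrac12Q_a(p)\big)\Big\},\qquad
 M_a(p)=\sup_b\big(\ang{p,b}-g_1(a,b)\big),
\]
and let $E(a,p)=M_a(p)-\frac12Q_a(p)$. Then $0\le E\lesssim\eps$, and $E=0$ for $|p|\ge2$. Since $g_1$ is jointly convex, $E$ is concave in $a$.

If $b$ is a subgradient of $M_a$ at $p$, the subgradient inequality at $A^{-1}b$ gives
\begin{equation}\label{eq:near}
 Q_a(A^{-1}b-p)\lesssim\eps,\qquad\text{so}\qquad|A^{-1}b-p|\lesssim\eps^{1/4}.
\end{equation}
If also $|p|\le3/2$, the supremum in the definition of $g_1(a,b)$ is below $f$ by $\gtrsim\sigma$, whereas $g_1\ge f-O(\eps)$. So $g_1=g$ near $b$. Thus, on the ball $|p|\le3/2$, the function $M_a$ is the Legendre transform of $g(a,\cdot)$, and it is piecewise linear.

\paragraph{Rigidity.}
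Consider the Moreau envelope~\cite{Mor}
\[
 U(a,w)=-\min_p\big(Q_a(p-w)+E(a,p)\big).
\]
The function being minimized is $\frac12Q_a$ plus a convex function, so the minimizer is unique. Write it as $w+q(a,w)$. Then $U$ is continuously differentiable in $w$, and
\[
 \nabla_wU=2Aq,\qquad|U|\lesssim\eps,\qquad Q_a(q)\lesssim\eps.
\]
Both $U$ and $q$ vanish for $|w|\ge2$. The next lemma improves the bound on $Q_a(q)$ by a factor $L$ on average, except in the idle coordinates. Let $\widetilde Q_a$ be $Q_a$ with the squares of the idle coordinates divided by $L$.

\begin{lemma}\label{lem:energy}
$\displaystyle\int_\Omega\int_{\RE^m}\widetilde Q_a(q(a,w))\,dw\,d\mu(a)\lesssim\eps$.
\end{lemma}

\begin{proof}
The idle coordinates contribute $O(\mu(\Omega)\eps/L)=O(\eps)$. Let $Q^0_a$ be the part of $Q_a$ in the other coordinates. Define steps in the $(u,s)$-space by
\[
 h_0=(0,\sigma/2),\qquad h_i=\tfrac12\sqrt\sigma\,(e_i,2u_i)\quad(1\le i\le k),
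\]
and write $q=q(a,w)$ and $q_i=q(a+h_i,w)$.

Fix $a$ and use the coordinates $(v',Z')=(\sqrt\sigma\,v,\ Z+u\otimes v)$. In these coordinates $Q_a$ is the standard form. The forms $Q_{a+h_i}$ are obtained from it by adding $\frac12|v'|^2$ for $i=0$, and $\ang{Z',e_i\otimes v'}$ for $i\ge1$. Let $A_0,\ldots,A_k$ be their matrices on the non-idle coordinates. These are fixed positive definite matrices, and they have no common eigenvector. Indeed, an eigenvector of $A_0$ has $v'=0$ or $Z'=0$, and some $A_i$ makes the vanishing block nonzero. By compactness, for each real $\xi\ne0$, some $A_i^{-1}\xi$ makes an angle $\gtrsim1$ with the line through $\xi$.

Take Fourier transforms in $(v',Z')$, and let $\xi$ be the non-idle part of the frequency. Since $2Aq$ is a gradient at every parameter value, the non-idle parts of $\widehat q$ and $\widehat q_i$ are complex multiples of $\xi$ and $A_i^{-1}\xi$, respectively. Plancherel's theorem now gives
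\begin{equation}\label{eq:rigid}
 \int Q^0_a(q)\,dw\lesssim\sum_{i=0}^k\int Q_{a+h_i}(q-q_i)\,dw.
\end{equation}

Next fix $w$, let $J(a,p)=Q_a(p-w)+E(a,p)$, and take $p=w+q$. By concavity in $a$ and strong convexity in $p$,
\begin{align*}
 -2U(a,w)&\ge J(a+h_i,p)+J(a-h_i,p)\\
 &\ge-U(a+h_i,w)+\tfrac12Q_{a+h_i}(q-q_i)-U(a-h_i,w).
\end{align*}
So the $i$th integrand in~\eqref{eq:rigid} is at most twice the second difference
\[
 U(a+h_i,w)+U(a-h_i,w)-2U(a,w).
\]
In the coordinates $(u,\sigma)$, the maps $a\mapsto a\pm h_i$ are
\[
 (u,\sigma)\mapsto\big(u,(1\pm\tfrac12)\sigma\big)\qquad\text{and}\qquad(u,\sigma)\mapsto\big(u\pm\tfrac12\sqrt\sigma\,e_i,\tfrac34\sigma\big).
\]
They preserve $\mu$. The symmetric difference of $\Omega$ and its image has measure $O(1)$. Indeed, the parts with $\sigma\asymp1$ or $\sigma\asymp\sqrt\eps$ have bounded measure, and elsewhere $u$ must be within $O(\sqrt\sigma)$ of the boundary of the cube. The integral of each second difference over $\Omega$ is therefore $O(\sup|U|)=O(\eps)$. Integrating over $|w|\le2$ completes the proof.
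\end{proof}

\paragraph{Counting faces.}
For almost every $a$, each edge of the graph of $g(a,\cdot)$ is the slice of a $(k+2)$-face $F$ of $P'$ whose projection to the $a$-space is full-dimensional. In the $b$-space, this edge has a unit direction $\nu_F$ independent of $a$. Its length $\ell_F(a)$ is concave on the projection of $F$, and we set it to zero elsewhere. The subgradients of $g(a,\cdot)$ along the edge form an $(m-1)$-polytope $F^*$ orthogonal to $\nu_F$. This polytope is also independent of $a$, since it is the projection of the subdifferential of $g$ on $F$.

Let $\FF$ consist of those faces, arising over $\Omega$, for which $F^*$ meets the unit ball. By~\eqref{eq:near}, their edges are bounded and $F^*\subset\{|p|<3/2\}$. Let $G_F$ be the $k\times k$ block of $\nu_F$, and define
\[
 V_F(a)=\ell_F(a)\area(F^*)\,\nu_F^\top A^{-1}\nu_F,\qquad
 \theta_F(a)=\frac{|G_F|^2}{\nu_F^\top A^{-1}\nu_F}.
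\]
Here $|G_F|$ is the Frobenius norm. Finally, put $\alpha=1+2/m$ and
\[
 I_F=\int_\Omega V_F^\alpha\,\sigma^{k/m}\,d\mu.
\]

\begin{lemma}\label{lem:sums}
We have $\sum_{F\in\FF}I_F\lesssim\eps L^{j/m}$ and $\sum_{F\in\FF}\int_\Omega V_F\theta_F^2\,d\mu\gtrsim L$.
\end{lemma}

\begin{proof}
Fix a generic $a$. If $p\in F^*$ and $b$ lies on the edge of $F$, then $p$ is the minimizer defining $U$ at $w=(p+A^{-1}b)/2$, and there $q=(p-A^{-1}b)/2$. These points $w$ fill a prism of volume $2^{-m}V_F$, on which $w\mapsto q$ is affine and preserves volume. The prisms have disjoint interiors, because $w$ determines $p$ and $b$.

Among sets of given volume, the integral of a positive definite quadratic form is least on a sublevel set. Since $\widetilde Q_a$ has determinant $\sigma^kL^{-j}$, the integral of $\widetilde Q_a(q)$ over the prism is $\gtrsim V_F^\alpha\sigma^{k/m}L^{-j/m}$. The first claim follows from Lemma~\ref{lem:energy}.

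For the second, fix a nonzero smooth function $0\le\chi\le1$ supported in the unit ball. The gradient of $M_a$ jumps by $\ell_F\nu_F$ across $F^*$. Testing the Hessian of $M_a=\frac12Q_a+E$ against $\chi$ gives
\[
 \sum_{F\in\FF}c_F\,\nu_F\nu_F^\top=A\int\chi+O(\eps),\qquad\text{where }c_F=\ell_F\int_{F^*}\chi.
\]
Put $W_F=c_F\,\nu_F^\top A^{-1}\nu_F\le V_F$. Taking the trace against $A^{-1}$ gives $\sum W_F\lesssim1$. Taking the trace of the block indexed by $\RE^{k\times k}$ gives $\sum W_F\theta_F\gtrsim1$. By Cauchy--Schwarz, $\sum V_F\theta_F^2\gtrsim1$. Now integrate over $\Omega$.
\end{proof}

It remains to show that a single face cannot contribute at many scales. This is the purpose of the weight $\theta_F$.

\begin{lemma}\label{lem:one}
For each $F\in\FF$, we have $\int_\Omega V_F\theta_F^2\,d\mu\lesssim I_F^{1/\alpha}$.
\end{lemma}

\begin{proof}
Omit the subscript $F$. We may assume that $G\ne0$. If $\nu_v$ denotes the first block of $\nu$, then
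\[
 \nu^\top A^{-1}\nu\ge|G|^2+|\nu_v-G^\top u|^2/\sigma.
\]
In particular $\theta\le1$. Using the largest singular value of $G$, we find a unit vector $u_0$ and a number $c_0$ such that
\[
 \theta\le k\sigma/\rho,\qquad\text{where }\rho(a)=\sigma+(\ang{u_0,u}-c_0)^2.
\]
The function $\rho$ is concave in $a=(u,s)$.

Let $\Pi$ be the convex set in which the projection of $F$ meets $\Omega$. Let $\sigma_0$ and $\ell_0$ be the maxima of $\sigma$ and $\ell$ on $\Pi$. Any two points of $\Pi$ have $|u-u'|^2\le4\sigma_0$, as one sees by evaluating $\sigma$ at their midpoint. Hence $\vol(\Pi)=\eta\,\sigma_0^{1+k/2}$ with $\eta\lesssim1$. For $0<\lambda\le1$,
\[
 \vol\{a\in\Pi:\rho<\lambda\sigma_0\}\lesssim\min\{\lambda\eta,\ \lambda^{3/2}\}\,\sigma_0^{1+k/2}.
\]
For the first bound, shrink $\Pi$ by the factor $1-\lambda$ toward a point where $\sigma=\sigma_0$; by concavity, $\rho\ge\lambda\sigma_0$ on this copy. For the second, note that $\sigma<\lambda\sigma_0$ and that $u$ lies in a slab of width $2\sqrt{\lambda\sigma_0}$. Summing over $\lambda=1,\frac12,\frac14,\ldots$ gives
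\[
 \int_\Pi\frac{da}\rho\lesssim\sigma_0^{k/2}\sum_\lambda\min\{\eta,\sqrt\lambda\}\lesssim\sigma_0^{k/2}\eta^{1/\alpha}.
\]
With $c=\area(F^*)|G|^2$ we have $V\theta=c\,\ell$. So the left side of the lemma is $\lesssim c\,\ell_0\,\sigma_0^{k/2}\eta^{1/\alpha}$.

On the other hand, $V\ge c\,\ell$, and $\ell\ge\ell_0/2$ on a constant fraction of $\Pi$ by concavity. Since $k<m$,
\[
 I\gtrsim(c\,\ell_0)^\alpha\sigma_0^{k/m-1}\vol(\Pi)=\big(c\,\ell_0\,\sigma_0^{k/2}\big)^\alpha\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:faces}]
By Lemmas~\ref{lem:sums} and~\ref{lem:one} and H\"older's inequality,
\[
 L\lesssim\sum_{F\in\FF}I_F^{1/\alpha}\lesssim|\FF|^{1-1/\alpha}\big(\eps L^{j/m}\big)^{1/\alpha}.
\]
Since $\alpha-1=2/m$, this gives $|\FF|\gtrsim\eps^{-m/2}L^{1+(m-j)/2}$. Finally, $m-j=k(k+1)$.
\end{proof}

\section{Conclusions and Open Problems}\label{s:conclusion}

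Every convex body has an approximating polytope of worst-case optimal complexity in which all vertex degrees are bounded. The same polytope has complexity $O(N(K,\heps))$, and it can be built from the support function in nearly linear time. The scale $\heps=\eps/\log(1/\eps)$ in this bound cannot be improved in general.

Some gaps remain. We do not know whether $O(N(K,\eps))$ faces suffice in dimension four, the only undecided dimension. For $d\ge5$, the best exponent $c$ in a bound $O(N(K,\eps)\log^c(1/\eps))$ lies between $k(k+1)/2$, where $k=\lfloor\sqrt{d-1}\rfloor-1$, and $(d-1)/2$. We have not determined it exactly. Finally, Corollary~\ref{cor} compares our polytope only with simplicial ones. Does a polylogarithmic guarantee hold against all polytopes?

\end{document}
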